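# Barvinok's hafnian estimator without expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok's estimator for the hafnian of a nonnegative symmetric $n\times n$ matrix is the determinant of a skew-symmetric Gaussian matrix. Rudelson, Samorodnitsky and Zeitouni bounded its logarithmic error by $n^{4/5+o(1)}$ for dense, strongly expanding regular graphs, and by $O(\sqrt{n\log n})$ given a spectral gap. We show that the error is $O(\log^2 n)$ for every dense regular graph with a perfect matching. For $d$-regular graphs satisfying Edmonds' odd cut condition, the error lies between $cn/d$ and $C(n/d)\log^3 n$, and it is $o(n)$ exactly when $d\to\infty$. The upper bounds extend to weighted matrices.

## 1. Introduction

Counting perfect matchings is hard even in bipartite graphs, where it amounts to evaluating a permanent [Va]. The permanent can be approximated by a Markov chain [JSV]. A much simpler device, due to Godsil and Gutman [GG] and Barvinok [Ba], is to compute one random determinant. Its accuracy for permanents was studied in [FRZ, CV, RZ].

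For general graphs the permanent is replaced by the hafnian. Throughout, $n$ is even and $A=(a_{ij})$ is a symmetric nonnegative $n\times n$ matrix with zero diagonal. Then
$$\operatorname{haf}(A)=\sum_M\prod_{e\in M}a_e ,$$
where $M$ runs over the perfect matchings of $[n]$. Let $g=(g_{ij})_{i<j}$ be a standard Gaussian vector, and let $W$ be the skew-symmetric matrix with $W_{ij}=\sqrt{a_{ij}}\,g_{ij}$ for $i<j$. Barvinok's estimator is $\det W=(\operatorname{Pf}W)^2$, whose mean is $\operatorname{haf}(A)$. When $\operatorname{haf}(A)>0$, we study the error
$$\mathcal E=\log\operatorname{haf}(A)-\log\det W .$$
Markov's inequality gives $\mathbb P(\mathcal E<-s)\le e^{-s}$, so only the upper tail is in question.

Barvinok [Ba] proved that $\mathcal E=O(n)$ with high probability. Rudelson, Samorodnitsky and Zeitouni [RSZ] obtained subexponential accuracy for graphs of linear minimal degree with a strong expansion property. For regular graphs their bound is $n^{1-\epsilon}$ for any $\epsilon<1/5$, and $O(\sqrt{n\log n})$ if there is also a spectral gap. We know of no later improvement. The counting problem itself now has a fully polynomial randomized approximation scheme for all graphs [O1], and a deterministic one for minimal degree at least $(1/2+\gamma)n$ [Yi]. Our subject is the random determinant, and we make no new claim about the complexity of counting.

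The argument of [RSZ] goes through the singular values of $W$. We proceed differently. We first prove an upper bound on the expected log-determinant that survives complex shifts of the entries. We then show that the hafnian nearly attains this bound. The Gaussian law tilted by $\det W$ is obtained from the original law by a real shift. If this shift is multiplied by a complex parameter, the expected log-determinant is subharmonic in the parameter. The maximum principle then carries a lower bound from the tilted law to the original one.

This last step is related to the Remez-type inequalities of [CW, NSV], with the upper bound taking the place of the degree. For non-symmetric matrices, a comparison of permanents with regularized log-determinants on the exponential scale appears in [HS].

The letters $c,C$ denote positive constants, which are absolute unless stated otherwise. We begin with dense regular graphs.

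**Theorem 1.1.** *Fix $\alpha>0$. Let $A$ be the adjacency matrix of a $d$-regular graph with $d\ge\max(\alpha n,4)$ that has a perfect matching.*

1. *For every $D>0$, $\ \mathbb P(|\mathcal E|>C\log^2n)\le n^{-D}$, with $C=C(\alpha,D)$.*
2. *For every $\epsilon>0$, $\ \mathbb P(|\mathcal E|>C\log n\log\log n)\le\epsilon$, with $C=C(\alpha,\epsilon)$.*
3. *$\mathbb E(\det W)^2\le n^{C}\operatorname{haf}(A)^2$, with $C=C(\alpha)$.*

Thus both the expansion and the spectral gap can be dropped from [RSZ, Theorem 1.2]. For smaller degrees, the existence of a perfect matching is no longer enough, and we use the following condition.

**Definition 1.2.** A symmetric stochastic matrix $x$ with zero diagonal satisfies the *odd cut condition* if $\sum_{i\in S,\,j\notin S}x_{ij}\ge1$ for every set $S$ of odd size. A $d$-regular graph with adjacency matrix $A$ satisfies the condition if $A/d$ does.

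By Edmonds' theorem [E2], these matrices are exactly the convex combinations of perfect matchings. Every $(d-1)$-edge-connected $d$-regular graph of even order satisfies the condition, but connectivity is not required.

**Theorem 1.3.** *Let $A$ be the adjacency matrix of a $d$-regular graph, $d\ge4$, satisfying the odd cut condition. For every $D>0$ there is $C=C(D)$ such that*
$$\mathbb P\left(|\mathcal E|>C\min\left\{\frac nd\log^3n,\ \ n\,\frac{\log\log d}{\log d}\right\}\right)\le n^{-D}.\tag{1.1}$$

The next proposition shows that the order $n/d$ is correct, and that some hypothesis is needed when $d$ is below $\sqrt n$.

**Proposition 1.4.** *We have $\mathbb P(\mathcal E\le s)\le e^{-s/2}$ in each of the following cases.*

1. *The graph is any $d$-regular graph with a perfect matching, and $s=n/(8d+16)$.*
2. *The graph is a disjoint union of cliques $K_{d+1}$ with $d\ge3$ odd, and $s=c(n/d)\log d$.*
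3. *The graph is a suitable $d$-regular graph with a perfect matching, and $s=cn$. Such a graph exists for every odd $d\ge3$ and even $n\ge2d(d+3)$.*

In particular, along a sequence of regular graphs satisfying the odd cut condition, with $n\to\infty$, we have $\mathcal E/n\to0$ in probability if and only if $d\to\infty$.

**Remark 1.5.** The cliques satisfy the odd cut condition, and we expect their error $(n/d)\log d$ to be the worst possible. We do not prove this. Theorem 1.1(2) misses it by a factor $\log\log n$. Theorem 1.3 misses it by a factor $\log^2n$ when $d$ is a power of $n$, and by more when $d$ grows slowly.

For general matrices, the role of the degree is played by a scaling.

**Definition 1.6.** Suppose $\operatorname{haf}(A)>0$. The *entropy scaling* $y$ of $A$ is the maximizer of $\sum_ex_e\log(a_e/x_e)$ over all convex combinations $x$ of perfect matchings in the support of $A$. Put
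$$\Psi(A)=\sum_ey_e\log\frac{a_e}{y_e}-\frac n2 .$$

If $A$ has a symmetric doubly stochastic scaling that satisfies the odd cut condition, then that scaling is $y$. Hence Theorem 1.3 is a special case of the following result.

**Theorem 1.7.** *Suppose that $\operatorname{haf}(A)>0$ and that the entries of the entropy scaling of $A$ are at most $1/d$, where $d\ge4$. Then (1.1) holds, and*
$$-C\frac nd\log^2n\le\log\operatorname{haf}(A)-\Psi(A)\le C\frac nd\log d.\tag{1.2}$$

By (1.2), the graphs of Theorem 1.3 have $((1+o(1))d/e)^{n/2}$ perfect matchings once $d\gg\log^2n$. Estimates with this constant were known for Dirac graphs [CK, Yi] and for strong spectral expanders [ENO]. Under the odd cut condition alone, [O2] gives the lower bound $(d/e^2)^{n/2}$. We use the entropy inequality of [O2] only for the second term of the minimum in (1.1).

Finally, we treat the weighted class of [RSZ], whose members need not satisfy the odd cut condition. For a vertex set $J$, let $\partial J$ be its set of outside neighbors, and let $\operatorname{con}(J)$ be the number of components it induces.

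**Definition 1.8** ([RSZ])**.** Let $\kappa\in(0,1)$. A graph is *$\kappa$-strongly expanding up to level $\ell$* if $|\partial J|-\operatorname{con}(J)\ge\kappa|J|$ whenever $|J|\le\ell$.

**Theorem 1.9.** *Fix $\alpha,\beta,D>0$ and $\kappa\in(0,1)$. Let $A$ be symmetric and stochastic, with entries at most $1/d$, where $d\ge4$. Suppose that the graph $\{ij:a_{ij}>n^{-\beta}\}$ has minimal degree at least $\alpha n+2$ and is $\kappa$-strongly expanding up to level $n(1-\alpha)/(1+\kappa/4)$. Then, with $C=C(\alpha,\beta,\kappa,D)$,*
$$\mathbb P\left(|\mathcal E|>C\frac nd\log n\log d\right)\le n^{-D}.$$

For $d=n^\vartheta$, Theorems 1.9 and 1.10 of [RSZ] give $n^{1-\vartheta/5+o(1)}$ and, with a spectral gap, $n^{1-\vartheta/2}\log^{1/2}n$. We obtain $n^{1-\vartheta}\log^2n$ without a gap. This is optimal up to one logarithm (Remark 6.1).

Section 2 contains the upper bound under complex shifts. Section 3 bounds the entropy of random matchings from below. Section 4 turns such bounds into concentration. Section 5 constructs short augmenting paths and proves the theorems. Section 6 proves Proposition 1.4.

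## 2. Complex shifts of the Pfaffian

For $z\in\mathbb C^{\binom n2}$, let $W(z)$ be defined as $W$ was, with $z$ in place of $g$. Set $F_A(z)=|\operatorname{Pf}W(z)|^2$. Split $z$ into blocks $z^{(k)}=(z_{jk})_{j<k}$. A square integrable complex random vector $u$ is *adapted* if each $u^{(k)}$ is a function of $g^{(1)},\dots,g^{(k)}$. We write $\|u\|^2=\mathbb E|u|^2$.

**Definition 2.1.** The matrix $A$ is *$(\Psi,\Delta)$-bounded* if, after a relabeling of the vertices,
$$\mathbb E\log F_A(g+u)\le\Psi+\Delta+2\sqrt\Delta\,\|u\|\quad\text{for every adapted }u,\tag{2.1}$$
$$\mathbb E F_A(g)^2\le e^{2\Psi+4\Delta}.\tag{2.2}$$

The property persists when $\Delta$ is increased. Put $\Delta_d=C_0(n/d)\log d$, with $C_0$ a large absolute constant. The next proposition is a Gaussian counterpart of Bregman's upper bound for permanents.

**Proposition 2.2.** *A symmetric stochastic matrix $B$ with zero diagonal and entries at most $1/d$, $d\ge4$, is $(-n/2,\Delta_d)$-bounded. With the same labeling, the bounds remain valid if the coordinates of the argument of $F_B$ are multiplied by fixed numbers of modulus one.*

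*Proof.* For $j\le k$ put
$$t_j^{(k)}=\frac1d+\sum_{l>k}b_{jl},\qquad\beta_k=\max_{j<k}\frac{b_{jk}}{t_j^{(k)}}\le1,\qquad\beta_1=0 .$$

We first choose the labeling. Give the vertices independent uniform marks in $[0,1]$, and list them by decreasing mark. Condition on a vertex $k$ having mark $\epsilon$. For $j\ne k$, the total weight $b_{jl}$ of the vertices $l$ with mark below $\epsilon$ is a sum of independent terms in $[0,1/d]$, with mean at least $\epsilon/2$. By Chernoff's bound, it is below $\epsilon/4$ with probability at most $e^{-d\epsilon/16}$. In that event we use $b_{jk}/t_j^{(k)}\le db_{jk}$. Since $\sum_jb_{jk}=1$,
$$\mathbb E[\beta_k\mid\epsilon]\le\frac1{1+d\epsilon/4}+\min(1,de^{-d\epsilon/16}).$$
The integral of the right side over $\epsilon$ is $O(\log d/d)$. Hence some labeling satisfies
$$\frac nd+\sum_k\beta_k\le\Delta_d .\tag{2.3}$$

Let $X$ be the skew-symmetric matrix with entries $X_{jk}=\omega_{jk}\sqrt{b_{jk}}(g_{jk}+u_{jk})$ for $j<k$, where $|\omega_{jk}|=1$. Write $X_I$ for a principal submatrix. Its Pfaffian is $0$ if $|I|$ is odd and $1$ if $I$ is empty. Define
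$$Y_k=\sum_{I\subset[k]}|\operatorname{Pf}X_I|^2\prod_{j\in[k]\setminus I}t_j^{(k)} .$$
Then $Y_0=1$ and $Y_n\ge|\operatorname{Pf}X|^2$.

Fix $k$, and condition on $g^{(1)},\dots,g^{(k-1)}$. Abbreviate $t=t_k^{(k)}$, $\beta=\beta_k$ and $\tau_j=b_{jk}/t_j^{(k)}$. In the exterior algebra of $\mathbb C^{k-1}$, consider the nonzero vector
$$\psi=\sum_{I\subset[k-1]}\operatorname{Pf}X_I\prod_{j\in[k-1]\setminus I}\big(t_j^{(k)}\big)^{1/2}\,e_I .$$
Expanding each Pfaffian that contains $k$ along its last column gives
$$Y_k=|\psi|^2\big(t+q(g^{(k)}+u^{(k)})\big),\qquad q(z)=\frac{\big|\big(\sum_j\omega_{jk}\sqrt{\tau_j}\,z_je_j\big)\wedge\psi\big|^2}{|\psi|^2}.$$
The Hermitian form $q$ satisfies $0\le q(z)\le\beta|z|^2$, because $|v\wedge\psi|\le|v||\psi|$.

Let $\pi(I)=|\psi_I|^2/|\psi|^2$. The trace of $q$ is $s=\mathbb E_\pi\sum_{j\notin I}\tau_j$. Since $t_j^{(k-1)}=(1+\tau_j)t_j^{(k)}$, Jensen's inequality yields
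$$Y_{k-1}=|\psi|^2\,\mathbb E_\pi\prod_{j\notin I}(1+\tau_j)\ge|\psi|^2e^{s/(1+\beta)} .$$

Let $r_k^2$ be the conditional mean of $|u^{(k)}|^2$. The function $\sqrt{t+q}$ is $\sqrt\beta$-Lipschitz. By Jensen's and Minkowski's inequalities, the conditional mean of $\log(Y_k/Y_{k-1})$ is therefore at most
$$2\log\big(\sqrt{t+s}+\sqrt\beta\,r_k\big)-\frac s{1+\beta}\ \le\ t-1+\beta+2\sqrt\beta\,r_k .$$
Here we used $2\log w\le\beta-2+2w/\sqrt{1+\beta}$, followed by $2\sqrt\sigma-\sigma\le1$ with $\sigma=(t+s)/(1+\beta)$. Now $\sum_kt_k^{(k)}=n/d+n/2$. Summing over $k$ and applying the Cauchy–Schwarz inequality and (2.3) proves (2.1).

For (2.2), take $u=0$. The variance of $q(g^{(k)})$ is at most $2\beta s$. Thus the conditional $L^2$ norm of $Y_k/Y_{k-1}$ is at most
$$(t+s+\beta)e^{-s/(1+\beta)}\le e^{t-1+2\beta}.$$
Multiplying these bounds completes the proof. ∎

The freedom to insert phases lets us pass to arbitrary matrices.

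**Proposition 2.3.** *Under the assumptions of Theorem 1.7, $A$ is $(\Psi(A),\Delta_d)$-bounded.*

*Proof.* Delete the edges that lie in no perfect matching of the support. This does not change $F_A$. The maximizer $y$ is positive on the remaining edges, since $-x\log x$ has infinite slope at $0$. By Edmonds' theorem and the Lagrange multiplier rule,
$$a_{ij}=y_{ij}\,r_ir_j\prod_{S\text{ separating }i,j}\zeta_S^2 ,$$
where $r_i>0$, $\zeta_S\in(0,1]$, and $S$ runs over the odd sets whose cut has $y$-weight exactly $1$. Consequently $e^{\Psi(A)+n/2}=\prod_ir_i\prod_S\zeta_S^2$.

Fix $z$. For complex variables $w_S$, let $p(w)$ be the Pfaffian of the skew-symmetric matrix with entries $\sqrt{y_{ij}}\,z_{ij}\prod_{S\text{ separating }i,j}w_S$, divided by $\prod_Sw_S$. Every perfect matching crosses every odd cut, so $p$ is a polynomial. Moreover,
$$F_A(z)=e^{\Psi(A)+n/2}|p(\zeta)|^2 .$$
Both $\log|p(\zeta)|$ and $|p(\zeta)|^4$ are bounded by their Poisson averages over the torus $|w_S|=1$. On this torus, $|p|^2$ is $F_y$ evaluated at $z$ with its coordinates multiplied by phases. The averaging measure does not depend on $z$, so Proposition 2.2 applies. ∎

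## 3. Holes in random matchings

Fix a symmetric stochastic matrix $x$ with zero diagonal and entries at most $1/d$, where $d\ge4$. Put $\Phi(x)=\sum_ex_e\log(1/x_e)$. We consider matchings in the support of $x$, and call an uncovered vertex a *hole*.

Let $q=(1-\delta)x$ with $0<\delta<1$. By [E2], $q$ is interior to the convex hull of all matchings if every odd set $S$ with $|S|\ge3$ spans $q$-weight less than $(|S|-1)/2$. This holds for all $\delta$ if $x$ satisfies the odd cut condition. It holds for $\delta\ge1/d$ in any case, since the $x$-weight spanned by $S$ is at most $\min\big(|S|/2,\binom{|S|}2/d\big)$.

For such $\delta$, the standard theory of exponential families provides activities $\lambda_e>0$, smooth in $\delta$, such that the law $\mathbb P(M)\propto\prod_{e\in M}\lambda_e$ has edge marginals $q$. Its entropy $H(\delta)$ satisfies
$$H'(\delta)=\sum_ex_e\log\lambda_e,\qquad H(1-)=0.\tag{3.1}$$
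Write $p(v_1\dots v_k)$ for the probability that the distinct vertices $v_1,\dots,v_k$ are all holes. Then
$$p(v)=\delta,\qquad q_{vw}=\lambda_{vw}\,p(vw).$$

We will bound $\rho=\min_{v\ne w}p(vw)$ from below and integrate (3.1). Integration along the density was used for bipartite graphs by Csikvári [Cs]. The switching in the next lemma is classical; see [HL, KK1].

**Lemma 3.1.** *For any positive activities on any graph, and for distinct vertices,*
$$\sum_{w\ne u}\left|\frac{p(uw)}{p(u)}-p(w)\right|\le1,\tag{3.2}$$
$$p(v)\,p(uw)\le p(uv)+p(vw),\tag{3.3}$$
$$p(v)\,p(vv'ww')\le p(vv')\big(p(vw)+p(vw')\big).\tag{3.4}$$

*Proof.* Let $M,M'$ be independent samples. *Switching at a vertex* means exchanging their edges on the component of that vertex in $M\triangle M'$. This is a measure preserving involution. It changes the holes only at the two ends of the component.

Switching at $w$ gives a bijection between the events "$M$ misses $u,w$" and "$M$ misses $u$, and $M'$ misses $w$", once we discard the pairs in which $u$ and $w$ are the ends of one path. The discarded events are disjoint for different $w$, and $M$ misses $u$ in all of them. This proves (3.2).

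Suppose $M$ misses $u,w$ and $M'$ misses $v$. After switching at $v$, the matching $M$ misses $v$ and at least one of $u,w$. This proves (3.3).

Suppose $M$ misses $v,v',w,w'$ and $M'$ misses $v$. After switching at $v'$, the matching $M'$ misses $v,v'$, while $M$ misses $v$ and at least one of $w,w'$. This proves (3.4). ∎

**Lemma 3.2.** *If $\delta>1/d$, then $\rho\ge\delta(\delta-1/d)$.*

*Proof.* Let $p(uv)=\rho$. Decomposing according to the partner of $v$,
$$p(u)=p(uv)+\sum_{w\ne u,v}\lambda_{vw}p(uvw),\qquad1=p(v)+\sum_{w\ne v}\lambda_{vw}p(vw).$$
Divide the first identity by $p(uv)$ and the second by $p(v)$, and subtract. Applying (3.2) in the graph with $v$ deleted, we get
$$\frac\delta\rho-\frac1\delta\le\sum_{w\ne u,v}\lambda_{vw}\left(\frac{p(uvw)}{p(uv)}-\frac{p(vw)}{p(v)}\right)\le\max_w\lambda_{vw}\le\frac1{d\rho}.$$
Rearranging gives the claim. ∎

For smaller $\delta$, odd sets come into play. Kahn and Kayll [KK2] proved that the activities are bounded in terms of $\delta$ alone. We need a quantitative bound that gains a factor $d$ in the exponent.

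**Lemma 3.3.** *If $x$ satisfies the odd cut condition and $\delta\le1/2$, then*
$$\log\frac1\rho\le C\left(1+\frac{\min(n,1/\delta)}d\right)\log\frac1\delta .$$

*Proof.* Let $u$ belong to a pair attaining $\rho$. Put $\eta=\delta^7/200$ and
$$S_l=\{u\}\cup\{v:p(uv)\le\rho\eta^{-l}\}.$$
We may assume $\rho\le\delta^2/2$. Let $L$ be the largest integer with $\rho\eta^{-L}\le\delta^2/2$. Then $|S_0|\ge2$, and (3.2) gives $|S_L|\le3/\delta$. It suffices to show that $L\le7+14|S_L|/d$.

*Step 1: each set has few defects.* Fix $0\le l<L$ and put $r=\rho\eta^{-l}$. Call $v\in S_l$ a *defect* if it is a hole or is matched outside $S_{l+1}$. Let $N_l$ be the number of defects. For distinct $v,v'\in S_l$ and for $w\notin S_{l+1}$, inequality (3.3) gives
$$p(vv')\le a:=\frac{2r}\delta\le\eta,\qquad p(vw)\ge b:=\frac{\delta r}{2\eta}.$$
Note that $a/b=4\eta/\delta^2<1$.

The vertices $v,v'$ are both holes with probability at most $a$. The probability that $v$ is a hole and $v'$ is matched to a given $w'\notin S_{l+1}$ is $\lambda_{v'w'}p(vv'w')\le q_{v'w'}a/b$.

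Next let $w,w'\notin S_{l+1}$ be distinct. By (3.3), $\delta p(vw')\le p(vv')+p(v'w')\le2p(v'w')$. By (3.4), the edges $vw$ and $v'w'$ are both present with probability at most
$$q_{vw}q_{v'w'}\,\frac a\delta\cdot\frac{p(vw)+p(vw')}{p(vw)\,p(v'w')}\le q_{vw}q_{v'w'}\,\frac{3a}{\delta^2b}.$$
Summing the cases, $v$ and $v'$ are both defects with probability at most $21\eta/\delta^4$. Since $|S_l|\le3/\delta$,
$$\mathbb E N_l(N_l-1)<\delta,\qquad\mathbb EN_l\le1+\tfrac12\mathbb EN_l(N_l-1)\le1+\frac\delta2.\tag{3.5}$$

*Step 2: the sets increase strictly.* Suppose $S_{l+1}=S_l$ for some $l<L$. Then $N_l$ counts the vertices of $S_l$ that are not matched within $S_l$. It has the parity of $|S_l|$, and
$$\mathbb EN_l=\delta|S_l|+(1-\delta)\sum_{i\in S_l,\,j\notin S_l}x_{ij}.$$
If $|S_l|$ is even, then $N_l\le N_l(N_l-1)$ and $\mathbb EN_l\ge2\delta$. If $|S_l|$ is odd, then $|S_l|\ge3$, and the odd cut condition gives $\mathbb EN_l\ge1+2\delta$. Both cases contradict (3.5).

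*Step 3: the sets increase quickly.* Let $1\le l\le L-6$, and put $T=S_{l+5}\setminus S_l$ and $T^+=S_{l+6}\setminus S_{l-1}$. A vertex of $T$ that is not matched within $T^+$ is either a defect counted by $N_{l+5}$ or the partner of a defect counted by $N_{l-1}$. Taking expectations,
$$|T|\le\frac52+\frac{|T||T^+|}d .$$
Step 2 gives $|T|\ge5$, so $|T^+|\ge d/2$. Hence $\lfloor L/7\rfloor\,d/2\le|S_L|$, as required. ∎

**Proposition 3.4.** *We have*
$$H(2/d)\ge(1-2/d)\Phi(x)-\frac n2-\frac nd\log d.\tag{3.6}$$
*If $x$ satisfies the odd cut condition, then some random perfect matching with marginals $x$ has entropy at least*
$$\Phi(x)-\frac n2-C\frac nd\log n\log\frac{2n}d.\tag{3.7}$$

*Proof.* We have $\lambda_e\le(1-\delta)x_e/\rho$ and $\sum_ex_e=n/2$. The function $\log((1-\delta)/\delta^2)$ has integral $1$ over $(0,1)$ and is positive on $(0,1/2]$. Thus (3.1) yields, for admissible $\delta_0\le1/2$,
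$$H(\delta_0)\ge(1-\delta_0)\Phi(x)-\frac n2-\frac n2\int_{\delta_0}^1\log\frac{\delta^2}{\rho}\,d\delta .$$
For $\delta\ge2/d$, Lemma 3.2 bounds the integrand by $2/(d\delta)$. This proves (3.6).

Under the odd cut condition, Lemma 3.3 bounds the integral over $(0,2/d)$ by $Cd^{-1}\log n\log(2n/d)$. Any limit point of the laws as $\delta_0\to0$ is supported on perfect matchings, has marginals $x$, and satisfies (3.7). ∎

## 4. Concentration of the determinant

We now show that the error is small whenever the hafnian is close to the bound of Section 2.

**Proposition 4.1.** *Suppose that $A$ is $(\Psi,\Delta)$-bounded and $\log\operatorname{haf}(A)\ge\Psi-R$, where $1\le\Delta\le R$. Put $m=R/\log(eR/\Delta)$.*

1. *If $R\le n$, then $\mathbb P\big(\mathcal E>Cm\log(en/m)\big)\le2e^{-m}$.*
2. *For $0<\epsilon<1$, $\ \mathbb P\big(\mathcal E>C\epsilon^{-1}R\log(eR/\epsilon)\big)\le\epsilon$.*

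We need three lemmas. The first is essentially Barvinok's argument [Ba].

**Lemma 4.2.** *If $\operatorname{haf}(A)>0$, then for every fixed real skew-symmetric matrix $\Sigma$,*
$$\mathbb E\det(W+\Sigma)^{-1/4}\le C_1^{\,n}\operatorname{haf}(A)^{-1/4}.$$

*Proof.* Let $P_j$ and $h_j$ be the Pfaffian of $W+\Sigma$ and the hafnian of $A$ after deleting the vertices $1$ and $j$. Given all entries outside the first row and column, $\operatorname{Pf}(W+\Sigma)$ is Gaussian with variance $\sigma^2=\sum_ja_{1j}P_j^2$. So the conditional mean of $\det(W+\Sigma)^{-1/4}$ is at most $C\sigma^{-1/2}$.

The numbers $\pi_j=a_{1j}h_j/\operatorname{haf}(A)$ sum to one. By convexity,
$$\sigma^{-1/2}\le\operatorname{haf}(A)^{-1/4}\sum_{j:\,\pi_j>0}\pi_j\,(P_j^2/h_j)^{-1/4}.$$
The lemma follows by induction on $n$. ∎

In particular, every matrix with a positive hafnian satisfies
$$\mathbb P(\mathcal E>Cn+4s)\le e^{-s}.\tag{4.1}$$
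The second lemma controls very small shifts.

**Lemma 4.3.** *Let $\operatorname{haf}(A)>0$ and $\eta>0$, and put*
$$Q(g)=\sum_{U\subset[n],\ |U|\text{ even}}\eta^{|U|/2}\operatorname{haf}(A_U)\det W_{U^c}.$$
*Then $F_A(g+z)\le Q(g)e^{|z|^2/\eta}$ for all $z$, and $\mathbb E(Q/\det W)^{1/4}\le\exp(C_1\eta^{1/8}n)$.*

*Proof.* Summing over all matchings $M$, with vertex sets $V(M)$, we have
$$\operatorname{Pf}W(g+z)=\sum_M\pm\operatorname{Pf}W_{V(M)^c}\prod_{e\in M}\sqrt{a_e}\,z_e .$$
The first claim follows from the Cauchy–Schwarz inequality and the bound $\sum_M\prod_{e\in M}|z_e|^2/\eta\le e^{|z|^2/\eta}$.

For the second claim, fix $U$ and condition on the entries outside $U\times U$. If $W_{U^c}$ is invertible, then $\det W=\det W_{U^c}\det(W_U+\Sigma)$ for a fixed skew-symmetric $\Sigma$. Lemma 4.2 gives
$$\mathbb E\big(\operatorname{haf}(A_U)\det W_{U^c}/\det W\big)^{1/4}\le C_1^{|U|}.$$
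By subadditivity of the fourth root, $\mathbb E(Q/\det W)^{1/4}\le(1+C_1\eta^{1/8})^n$. ∎

The third lemma is a form of the two constants theorem.

**Lemma 4.4.** *Let $\phi$ be subharmonic on $\mathbb C$, with $\phi(1)\ge0$ and $\phi\le K$ on $\{|h|\le\Lambda\}$, where $\Lambda>5$. Then for $0<r\le1$,*
$$\max_{[0,r]}\phi\ge-K\,\frac{\log(5/r)}{\log(\Lambda/5)} .$$

*Proof.* Let $G(h)=\log|w+\sqrt{w^2-1}|\ge0$, where $w=2h/r-1$. This function is continuous, vanishes on $[0,r]$, and is harmonic elsewhere. It satisfies $\log|w|\le G\le\log(2|w|+1)$. Hence $G\ge\log(\Lambda/r)$ on $|h|=\Lambda$, and $G(1)\le\log(5/r)$.

Suppose $\phi\le s<0$ on $[0,r]$. The maximum principle gives $\phi\le s+(K-s)G/\log(\Lambda/r)$ in the disc. At $h=1$ this implies $s\log(\Lambda/5)+K\log(5/r)\ge0$. ∎

Let $\gamma$ be the law of $g$, and let $\operatorname{KL}(\mu)$ denote relative entropy with respect to $\gamma$. We use Talagrand's transportation inequality in the form given by its proof [Ta]. For any order of the coordinates, the increasing triangular map $g\mapsto g+u$ that carries $\gamma$ to $\mu$ satisfies $\|u\|^2\le2\operatorname{KL}(\mu)$. We order the coordinates block by block, so that $u$ is adapted.

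*Proof of Proposition 4.1.* Put $f=\log F_A-\log\operatorname{haf}(A)$, so that $f(g)=-\mathcal E$. Let $\nu=e^f\gamma$. By Jensen's inequality and (2.2),
$$0\le\operatorname{KL}(\nu)=\mathbb E_\nu f\le\log\mathbb Ee^{2f(g)}\le6R .$$
Let $\mu$ be any law with $\operatorname{KL}(\mu)\le m$. Choose the triangular shifts $u,u'$ with $g+u\sim\mu$ and $g+u'\sim\nu$. Both have norm at most $\sqrt{12R}$. Define
$$\phi(h)=\mathbb E f\big(g+u+h(u'-u)\big),\qquad h\in\mathbb C .$$

The integrand is the logarithm of the modulus of a polynomial in $h$. It is locally bounded above by an integrable function, and $\phi(1)=\mathbb E_\nu f\ge0$. Hence $\phi$ is subharmonic.

Take $\Lambda=5\sqrt{eR/\Delta}$. For $|h|\le\Lambda$, inequality (2.1) gives
$$\phi(h)\le R+\Delta+C\Lambda\sqrt{\Delta R}\le CR .$$
By Lemma 4.4, for every $r\in(0,1]$ there is a real $h\in[0,r]$ with
$$\phi(h)\ge-Cm\log(5/r).\tag{4.2}$$

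(1) Take $\eta=(m/n)^8$. By Lemma 4.3, the event $Q>e^{4(C_1+1)m}\det W$ has probability at most $e^{-m}$. Let $\mathcal B$ be the intersection of its complement with $\{\mathcal E>s\}$. Suppose that $\gamma(\mathcal B)\ge e^{-m}$. Then we may take $\mu=\gamma(\cdot\mid\mathcal B)$.

Apply the first claim of Lemma 4.3 at the point $g+u$, which lies in $\mathcal B$ almost surely. For $0\le h\le r$ it gives
$$\phi(h)\le-s+Cm+Cr^2R/\eta .$$
Choose $r^2=\eta m/R$, so that $(m/n)^9\le r^2\le1$. Comparison with (4.2) yields $s\le Cm\log(en/m)$. For larger $s$ we must therefore have $\gamma(\mathcal B)<e^{-m}$, which proves (1).

(2) Take $\mu=\gamma$, so that $u=0$. For $0\le h\le1$, let $\mu_h$ be the law of $g+hu'$. The density of $\nu$ is a polynomial times a Gaussian density, so each coordinate of the triangular map is increasing and locally absolutely continuous in its own variable. Changing variables,
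$$\operatorname{KL}(\mu_h)=\mathbb E\sum_e\Big(hg_eu'_e+\tfrac12h^2(u'_e)^2-\log(1+h\,\partial_eu'_e)\Big).$$
This is convex in $h$ and vanishes at $0$. Hence $\operatorname{KL}(\mu_h)\le6Rh$.

Take $r=\epsilon^2/(12R)$, and let $h$ be as in (4.2). By Pinsker's inequality, $\mu_h$ is within $\epsilon/2$ of $\gamma$ in total variation. Also
$$\mathbb E_{\mu_h}f_+\le\operatorname{KL}(\mu_h)+\log\mathbb Ee^{f_+(g)}\le2 .$$
Together with (4.2), this gives $\mathbb E_{\mu_h}f_-\le CR\log(eR/\epsilon)$. Markov's inequality under $\mu_h$ completes the proof. ∎

We will mostly take $\Delta=R$. Using (4.1) when $R>n$, we then have in all cases
$$\mathbb P\big(\mathcal E>CR\log(2+n/R)\big)\le2e^{-R}.\tag{4.3}$$

## 5. Augmenting paths and proofs of the theorems

For Theorems 1.1 and 1.9, we replace Lemma 3.3 by a bound on augmenting paths. Short augmenting paths were used to compare numbers of matchings in [JS, ENO]. For their algorithmic role in regular graphs, see [DHP].

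**Lemma 5.1.** *Let $\Gamma$ be a graph on $[n]$, and let $M$ be a matching of $[n]$ that is not perfect. Assume one of the following.*

1. *$\Gamma$ is $d$-regular with $d\ge\alpha n$, has a perfect matching, and contains $M$.*
2. *$\Gamma$ satisfies the degree and expansion assumptions of Theorem 1.9.*

*Then $M$ has an augmenting path in $\Gamma\cup M$ of length at most $L$. Here $L$ depends only on $\alpha$ in case 1, and only on $\alpha,\kappa$ in case 2.*

*Proof.* We grow Edmonds' alternating tree [E1] from a hole $v$. Its nodes are *inner* vertices and *blossoms*, which are disjoint odd sets of *outer* vertices. Initially the only node is $\{v\}$. The tree has the following properties.

- In each blossom, $M$ matches all vertices but one, the *base*, among themselves.
- The root has base $v$. Every other base is matched to the parent of its blossom, an inner vertex with no other child.
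- Each outer vertex $a$ has an even alternating path $P(a)$ from $v$. It visits, in order, exactly the nodes between the root and the blossom of $a$.

Write $M(b)$ for the partner of $b$, with $M(b)=b$ for a hole. Let $X_j$ be the set of outer vertices after $j$ rounds. If a vertex of $X_j$ is adjacent in $\Gamma$ to a hole other than $v$, we have an augmenting path and stop. Otherwise, round $j+1$ has two steps.

- (a) While some vertex of $X_j$ has a neighbor $b$ outside the tree, attach $b$ as an inner vertex, with child $\{M(b)\}$.
- (b) For every edge $ab$ of $\Gamma$ whose ends are outer after step (a), merge the nodes on the tree path between them into one blossom.

An inner vertex $z$ absorbed in step (b) lies on $P(a)$ but not on $P(b)$ for one such edge. We assign to $z$ the path consisting of $P(b)$, the edge $ba$, and $P(a)$ reversed as far as $z$. A round thus increases the maximal path length from $\ell$ to at most $2\ell+5$. It suffices to bound the number of rounds.

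After round $j+1$, every edge of $\Gamma$ within $X_j$ lies in a blossom. Moreover, if $a\in X_j$ and $ab\in\Gamma$, then $b$ is in the tree and
$$M(b)\in X_{j+1}\quad\text{or}\quad b\text{ is the base of the blossom of }a.\tag{5.1}$$

*Case 1.* Suppose $X_{j+1}=X_j$. Then every edge leaving a blossom ends at an inner vertex. There are more blossoms than inner vertices, so $\Gamma$ has no perfect matching. Hence all the layers $T_j=X_j\setminus X_{j-1}$ are nonempty until we stop.

Draw an arc $a\to M(b)$ for each ordered edge $(a,b)$ of $\Gamma$. This digraph has no parallel arcs, and all its in-degrees and out-degrees equal $d$. By (5.1), each vertex of $X_j$ sends at most one arc outside $X_{j+1}$. Therefore at most $n+|T_j||T_{j+1}|$ arcs leave $X_j$, and the same number enter it.

For $1\le j<k$, put $T=X_k\setminus X_j$ and $T^+=X_{k+1}\setminus X_{j-1}$. An arc starting in $T$ stays in $T$, enters $X_j$, or leaves $X_k$. Thus
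$$d|T|\le2n+|T||T^+| .$$
If $k-j\ge4/\alpha$, then $|T|\ge4n/d$, and so $|T^+|\ge d/2$. The number of rounds is therefore $O(\alpha^{-2})$.

*Case 2.* Let $J\subset X_j$. After round $j+1$, each $b\in\partial J$ is of one of three kinds: it lies in $X_{j+1}\setminus J$, or it is inner with $M(b)\in X_{j+1}\setminus J$, or it is inner with $M(b)\in J$. Partners of vertices of the third kind are bases of different blossoms, so they lie in different components of $J$. Hence
$$|X_{j+1}|\ge|J|+\tfrac12\big(|\partial J|-\operatorname{con}(J)\big).$$
Taking $J=\{v\}$ gives $|X_1|\ge\alpha n/2$. Strong expansion gives $|X_{j+1}|\ge(1+\kappa/2)|J|$ whenever $|J|\le\ell_0:=n(1-\alpha)/(1+\kappa/4)$. After a bounded number of rounds, therefore,
$$|X_j|\ge(1+\kappa/2)\lfloor\ell_0\rfloor>n-\alpha n-2 .$$
Since $n$ is even, $M$ has a second hole. By the degree assumption, that hole has a neighbor in $X_j$. ∎

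We also use the Gibbs inequality: for positive weights $w$ on a finite set and any random element $M$ of it, $\log\sum w$ is at least the entropy of $M$ plus $\mathbb E\log w(M)$.

*Proof of Theorems 1.1 and 1.9.* In Theorem 1.1, replace $A$ by $A/d$, which does not change $\mathcal E$. Constants may now depend on $\alpha,\beta,\kappa$.

Let $Z_k$ be the total $A$-weight of the matchings with $k$ holes. Augmenting along a path from Lemma 5.1 reduces the weight of a matching by a factor of at most $n^{C}$. Each matching arises in this way from at most $n^{C}$ others. Hence $Z_k\le n^{C'k}Z_0$, where $Z_0=\operatorname{haf}(A)$. For $t=n^{-C'}/2$ we get $\sum_kt^kZ_k\le2Z_0$.

Apply the Gibbs inequality to the random matching of Section 3, with $x=A$ and $\delta=2/d$. By (3.6),
$$\log\sum_kt^kZ_k\ge H(2/d)-(1-2/d)\Phi(A)+\frac{2n}d\log t\ge-\frac n2-C\frac nd\log n .$$
Together with Proposition 2.2, this verifies the assumptions of Proposition 4.1 with
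$$\Psi=-\frac n2,\qquad\Delta=R=K\frac nd\log n,$$
for every sufficiently large constant $K$.

Since $d<n$, we can choose $K$ so that $3e^{-R}\le n^{-D}$. Then (4.3) and the bound $\mathbb P(\mathcal E<-R)\le e^{-R}$ prove Theorem 1.9 and Theorem 1.1(1). Proposition 4.1(2) gives Theorem 1.1(2). Finally, (2.2) gives $\mathbb E(\det W)^2\le e^{6R}\operatorname{haf}(A)^2$, which is Theorem 1.1(3). ∎

*Proof of Theorem 1.7.* By Proposition 2.3, $A$ is $(\Psi(A),\Delta_d)$-bounded. The upper bound in (1.2) follows from (2.2). The lower bound follows from (3.7) with $x=y$ and the Gibbs inequality.

We may therefore take $\Delta=R=K(n/d)\log^2n$ in (4.3), with $K=K(D)$ large. This bounds the error by $C(n/d)\log^3n$ with the required probability.

For the other bound we use [O2, Theorem 1.1]. It implies that every convex combination $x$ of perfect matchings is the vector of marginals of a random perfect matching with entropy at least
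$$\Phi(x)+2\sum_e(1-x_e)\log(1-x_e)\ge\Phi(x)-n .$$
Thus $\log\operatorname{haf}(A)\ge\Psi(A)-n/2$. If $d$ is bounded in terms of $D$, the desired estimate follows from (4.1). Otherwise $\Delta_d\le n$, and we apply Proposition 4.1(1) with $\Delta=\Delta_d$ and $R=n$. Here $m$ is of order $n/\log d$, so
$$m\log(en/m)\le Cn\frac{\log\log d}{\log d},\qquad3e^{-m}\le n^{-D}.$$
The lower tail is again covered by Markov's inequality. ∎

## 6. Lower bounds and the odd cut condition

*Proof of Proposition 1.4.* By Markov's inequality, it suffices to show that $\mathbb Ee^{-\mathcal E/2}\le e^{-s}$. The second derivative of the logarithm of the Gamma function at $t$ exceeds $1/t$. Hence a chi-square variable $\xi_N$ with $N$ degrees of freedom satisfies
$$\frac{\mathbb E\xi_N^k}{(\mathbb E\xi_N^{2k})^{1/2}}\le\exp\left(-\frac{k^2}{N+4k}\right),\qquad k>0.\tag{6.1}$$

(1) The determinant is homogeneous of degree $n$ in $N=nd/2$ Gaussian variables. In polar coordinates it is the product of $\xi_N^{n/2}$ and an independent nonnegative factor. Apply (6.1) with $k=n/4$ to the first factor, and the Cauchy–Schwarz inequality to the second.

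(2) For one clique, rotate the first row onto a coordinate axis and iterate. This shows that $\det W$ is distributed as a product of independent variables $\xi_1\xi_3\cdots\xi_d$. By (6.1) with $k=1/2$, each clique contributes to $\mathbb Ee^{-\mathcal E/2}$ a factor of at most
$$\theta=\exp\Big(-\sum_{N\le d,\ N\text{ odd}}\frac1{4(N+2)}\Big)\le d^{-c}.$$

(3) Write $n=2N+d(d+3)$, so that $N\ge n/4$. Take vertices $u_1,\dots,u_N,v_1,\dots,v_N$, and join $u_i$ to $v_j$ when $0\le j-i<d$. The only perfect matching of this graph is $\{u_iv_i\}$.

Add vertices $w_1,\dots,w_d$. For $0\le k\le d-2$, join $u_{N-k}$ to $w_1,\dots,w_{d-1-k}$, and join $v_{1+k}$ to $w_{k+2},\dots,w_d$. Now every $u_i$ and $v_i$ has degree $d$, and every $w_l$ has degree $d-1$.

Let $\Gamma_0$ be $K_{d+2}$ with a two-edge path removed, along with a perfect matching of the other $d-1$ vertices. One vertex of $\Gamma_0$ has degree $d-1$, and the others have degree $d$. Join each $w_l$ to this exceptional vertex in its own copy of $\Gamma_0$.

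The resulting graph is $d$-regular and has a perfect matching. Since $\Gamma_0$ has odd order, every perfect matching uses all $d$ joining edges, and hence all the edges $u_iv_i$. So $\det W$ is the product of $\prod_ig_{u_iv_i}^2$ and an independent factor. This gives $\mathbb Ee^{-\mathcal E/2}\le(2/\pi)^{N/2}\le e^{-cn}$. ∎

**Remark 6.1.** The cliques also give a lower bound of order $(n/d)\log d$ within the class of Theorem 1.9. Let $B_0$ and $B_1$ be the stochastic adjacency matrices of a union of cliques $K_{d+1}$, with $d\ge5$ odd, and of $K_n$. Put $t=n^{-4}$ and
$$A=(1-t^2)B_0+t^2B_1 .$$
The graph of entries above $n^{-10}$ is complete, so the assumptions hold with $\alpha=\kappa=1/2$.

Write $W=\sqrt{1-t^2}\,W_0+tW_1$, with $W_0,W_1$ independent and associated with $B_0,B_1$. All principal hafnians of $B_1$ are at most $1$. Hence
$$\mathbb E[\det W\mid W_0]\le\sum_Ut^{|U|}\det(W_0)_{U^c}=\det(tI+W_0).$$
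The right side factors over the cliques. Within one clique $Z_k\le n^{2k}Z_0$, so the square root of each factor has mean at most $\sqrt{Z_0}\,(\theta+2n^{-2})$. Since $\theta\ge1/d$ and $\operatorname{haf}(A)\ge(1-t^2)^{n/2}\operatorname{haf}(B_0)$, we obtain $\mathbb Ee^{-\mathcal E/2}\le C\exp(-c(n/d)\log d)$.
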